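\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\arcsinh}{arcsinh}

\title[Sharp global existence for the mCH equation]{Sharp conditions for global existence for the modified Camassa--Holm equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the modified Camassa--Holm equation with linear dispersion $\kappa>0$ on the line. We prove that the solution is global if $\|m_0\|_{H^1}\le\sqrt{2\kappa}$, and that this constant is optimal. Smallness in $B^{1/2}_{2,1}$, hence in any $H^s$ with $s>1/2$, also gives a global solution, whereas smallness in $H^{1/2}$ does not. Finally, we bound the amplitude of a solution by an explicit functional of its transmission coefficient and show that the bound is attained in each isospectral class. No weights are needed, and eigenvalues and resonances are allowed.
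\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

This paper concerns the lifespan of solutions to the Cauchy problem for the modified Camassa--Holm (mCH) equation
\begin{equation}\label{mch}
m_t+\big(m(u^2-u_x^2)\big)_x+\kappa u_x=0,\qquad m=u-u_{xx},\qquad m(0,x)=m_0(x),
\end{equation}
where $x\in\R$, $\kappa>0$ and $m_0$ is real. The equation goes back to Fokas \cite{Fo}, Fuchssteiner \cite{Fu}, and Olver and Rosenau \cite{OR}. It is completely integrable and has both smooth and singular solitons \cite{Ma}. See \cite{LLZ} for the stability of the smooth ones and \cite{YF} for long-time asymptotics.

We use the following local theory from \cite{GLOQ,FGLQ}. For $m_0\in H^s(\R)$, $s>1/2$, there is a unique maximal solution $m\in C([0,T^*);H^s)\cap C^1([0,T^*);H^{s-1})$. It depends continuously on $m_0$, and
\begin{equation}\label{cont}
T^*<\infty\quad\Longrightarrow\quad \int_0^{T^*}\|m(t)\|_\infty^2\,dt=\infty .
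\end{equation}
Blow-up does occur \cite{CLQZ}. In the other direction, Yang, Fan and Liu \cite{YFL} used a Riemann--Hilbert problem to obtain global solutions for data that are sufficiently small in the weighted space $H^{2,1}(\R)$. Their smallness condition is not quantified, and it serves to exclude eigenvalues and resonances. It is the strongest global existence theorem for \eqref{mch} known to us.

Our first theorem finds the largest ball in $H^1$, centered at the origin, on which all solutions are global.

\begin{theorem}\label{T1}
{\rm(i)} If $m_0\in H^s(\R)$, $s\ge1$, and $\|m_0\|_{H^1}\le\sqrt{2\kappa}$, then $T^*=\infty$ and $\sup_{t\ge0}\|m(t)\|_{H^1}<\infty$.

{\rm(ii)} For every $\varepsilon>0$ there is $m_0\in C_c^\infty(\R)$ with $\|m_0\|_{H^1}<\sqrt{2\kappa}+\varepsilon$ and $T^*<\infty$.
\end{theorem}

The second theorem covers the whole range $s>1/2$ and requires smallness only in the critical norm.

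\begin{theorem}\label{T2}
{\rm(i)} There is an absolute constant $\varepsilon_0>0$ such that, if $m_0\in H^s(\R)$, $s>1/2$, and $\|m_0\|_{B^{1/2}_{2,1}}\le\varepsilon_0\sqrt\kappa$, then $T^*=\infty$. Moreover $\sup_{t\ge0}\|m(t)\|_{H^\sigma}\le C_\sigma\|m_0\|_{H^\sigma}$ for $0\le\sigma\le\min(s,1)$.

{\rm(ii)} For $1<q\le\infty$ and $\varepsilon>0$ there is $m_0\in C_c^\infty(\R)$ with $\|m_0\|_{B^{1/2}_{2,q}}<\varepsilon$ and $T^*<\varepsilon$. This includes $H^{1/2}=B^{1/2}_{2,2}$.
\end{theorem}

The third theorem assumes no smallness of a norm. The substitution $u(t,x)=\sqrt{\kappa/2}\,\tilde u(\kappa t/2,x)$ reduces \eqref{mch} to $\kappa=2$, and \emph{we take $\kappa=2$ from now on}. Let $a(z)$ be the reciprocal of the transmission coefficient of $m_0$; see Section \ref{s:lax}. It is conserved by the flow, holomorphic in $\C^+$, and bounded by $1$. Let $z_j\in\C^+$ be its zeros, repeated according to multiplicity, and let $\varrho$ be the measure of its singular inner factor; see \eqref{inner}. Put
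\[
\zeta=\tfrac12\big(z-z^{-1}\big),\qquad \theta_j=\min\{\arg z_j,\ \pi-\arg z_j\},\qquad c_j=\frac{2(1-|\zeta(z_j)|^2)}{|1+\zeta(z_j)^2|^2},
\]
and
\begin{align}
\Theta&=\frac1{2\pi}\int_\R\arccosh\frac1{|a(\xi)|}\,\frac{d\xi}{|\xi|}+\frac1{2\pi}\int_\R\frac{d\varrho(\xi)}{|\xi|}+\sum_j\theta_j,\label{Theta}\\
\Theta_\infty&=\frac1{2\pi}\int_\R\frac{d\varrho(\xi)}{|\xi|}+\sup_{c\in\R}\sum_{j:\,c_j=c}\theta_j .\label{Thetainf}
\end{align}
For rapidly decaying data, $\arccosh(1/|a|)=\arcsinh|r|$, where $r$ is the reflection coefficient. The number $c_j$ is the speed of the soliton or breather attached to $z_j$. If $a$ is outer, then $\Theta_\infty=0$.

\begin{theorem}\label{T3}
Let $m_0\in H^s(\R)$, $s>1/2$.

{\rm(i)} If $\Theta<\pi/2$, then $T^*=\infty$ and $\sup_{t\ge0}\|m(t)\|_\infty\le\tan\Theta$.

{\rm(ii)} If $m_0\in H^1$ and $\Theta<\pi/2$, then some $\tilde m_0\in H^1$ with the same coefficient $a$ satisfies $\|\tilde m_0\|_\infty=\tan\Theta$.

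{\rm(iii)} If $m_0\in H^1$ and $\Theta_\infty<\pi/2\le\Theta$, then there are two data in $H^1$ with the same coefficient $a$ as $m_0$, one of which has a global solution while the other blows up in finite time.
\end{theorem}

Thus, when $\Theta_\infty<\pi/2$, all solutions of an isospectral class in $H^1$ are global if and only if $\Theta<\pi/2$. In the range (iii), no condition on $a$ alone can decide the fate of a solution. We do not classify the classes with $\Theta_\infty\ge\pi/2$.

The starting point is the angle $\phi=\arctan m$, written in the reciprocal variable of \cite{Ma,YFL}. It solves an equation with global solutions for all data, and $m$ blows up exactly when $|\phi|$ reaches $\pi/2$. Lagrangian coordinates were used for $\kappa=0$ in \cite{GL}. Theorem \ref{T1}(i) then follows quickly from a known conserved quantity, as in the argument of Pelinovsky and Sakovich \cite{PS} for the short-pulse equation. Theorem \ref{T2}(i) adapts the idea of Killip, Vi\c san and Zhang \cite{KVZ} and of Koch and Tataru \cite{KT} that $\log a$ controls fractional norms. The data in Theorem \ref{T2}(ii) are modeled on those of Geba \cite{Ge}, who treated $\kappa=0$ and $q=2$. The sharp statements require three further steps.

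\begin{itemize}
\item[(1)] We bound $\phi$ by $\Theta$ using potential theory. Related estimates are the trace formula bounds for Schr\"odinger operators in \cite{GHS} and the sharp amplitude bounds for finite-gap solutions in \cite{BT,Wr}.
\item[(2)] We construct a potential that attains the bound, by a continuous limit of Schur's algorithm. For the discrete half-line problem, and the role of common inner factors in it, see \cite{AMT}.
\item[(3)] We show that radiation disperses uniformly in space, for $H^1$ data and in the presence of resonances. The argument is in the spirit of Remling's theorem that limits of translates are reflectionless \cite{Re}. Resonances cannot be avoided, since the profile that fixes the constant in Theorem \ref{T1} has two.
\end{itemize}

The paper is organized as follows. Section \ref{s:direct} treats the angle variable and the direct problem. Section \ref{s:inverse} carries out steps (1) and (2). Section \ref{s:global} carries out step (3) and proves the theorems. Its closing remarks discuss the weighted space and the Lipschitz dependence stated in \cite{YFL}.

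\medskip\noindent{\bf Notations.}
We write $\|\cdot\|_p$ for the $L^p$ norm and $\|f\|_{H^1}^2=\|f\|_2^2+\|f'\|_2^2$. The space $C_0$ consists of the continuous functions vanishing at infinity. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds up to constants. The standard basis of $\C^2$ is $e_1,e_2$. The Green function and the Poisson kernel of $\C^+$ are
\[
G(z,z')=\log\Big|\frac{z-\overline{z'}}{z-z'}\Big|,\qquad \mathcal P(z,\xi)=\frac1\pi\frac{\im z}{|z-\xi|^2},
\]
and $\mathcal P[h]$ is the Poisson integral of $h$. We use the canonical factorization in $H^\infty(\C^+)$ \cite{Ga} and the Riesz decomposition of superharmonic functions \cite{Ra}.

\section{Direct scattering transform}\label{s:direct}

\subsection{The equation for the angle}

For real $\phi\in L^2(\R)$ define
\[
u_\pm(y)=\int_{\pm(y'-y)>0}\exp\Big(\mp\int_y^{y'}\cos\phi\Big)\sin\phi(y')\,dy',\qquad u=\frac{u_++u_-}2,\quad v=\frac{u_+-u_-}2 .
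\]
Then
\begin{equation}\label{uv}
u_y=v\cos\phi,\qquad v_y=u\cos\phi-\sin\phi .
\end{equation}
We consider the equation
\begin{equation}\label{angle}
\phi_t=-2v,\qquad \phi(0)=\phi_0,
\end{equation}
and the functionals
\[
Q(\phi)=\int_\R(1-\cos\phi)\,dy,\qquad E(\phi)=\int_\R(\phi_y^2+\sin^2\phi)\,dy .
\]

\begin{proposition}\label{P:flow}
For every $\phi_0\in L^2$, equation \eqref{angle} has a unique solution $\phi\in C^1(\R;L^2)$, and $\phi-\phi_0\in C^1(\R;H^1)$. For each $t$ the map $\phi_0\mapsto\phi(t)$ is locally Lipschitz on $L^2$ and on $H^1$. The functional $Q$ is conserved, and so is $E$ if $\phi_0\in H^1$.
\end{proposition}

\begin{proof}
The kernels defining $u_\pm$ are bounded by $e^{Q}e^{-|y-y'|}$, and $Q\le\frac12\|\phi\|_2^2$. Young's inequality and \eqref{uv} give
\begin{equation}\label{vbound}
\|u\|_{H^1}+\|v\|_{H^1}\lesssim e^Q\|\sin\phi\|_2\le e^Q\sqrt{2Q}.
\end{equation}
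For $\phi,\tilde\phi$ in a bounded subset of $L^2$, the kernels differ by at most
\[
Ce^{-|y-y'|}\|\cos\phi-\cos\tilde\phi\|_1\le Ce^{-|y-y'|}\|\phi-\tilde\phi\|_2 .
\]
Hence $\phi\mapsto(u,v)$ is Lipschitz from bounded subsets of $L^2$ to $H^1$, and Picard's theorem applies in $L^2$ and in $H^1$. By \eqref{uv},
\[
(1-\cos\phi)_t=-(u^2-v^2)_y,\qquad (\phi_y^2+\sin^2\phi)_t=-4(u\sin\phi+\cos\phi)_y .
\]
This gives the conservation laws, and then \eqref{vbound} gives global existence.
\end{proof}

Given $m\in L^2\cap C_0$, let $X$ be the inverse of $x\mapsto\int_0^x\sqrt{1+m^2}$. We call $\phi=\arctan m\circ X$ the \emph{angle} of $m$. Since $X'=\cos\phi$, every $\phi\in L^2\cap C_0$ with $\|\phi\|_\infty<\pi/2$ is the angle of exactly one $m$. For $m\in H^1$, a change of variables gives
\begin{equation}\label{H1}
E(\phi)\le\|m\|_{H^1}^2=\int_\R\Big(\frac{\phi_y^2}{\cos^5\phi}+\frac{\sin^2\phi}{\cos\phi}\Big)dy\le\frac{E(\phi)}{\cos^5\|\phi\|_\infty}.
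\end{equation}
The first inequality is strict unless $m=0$.

\begin{proposition}\label{P:life}
Let $m_0\in H^s$, $s>1/2$, have angle $\phi_0$, and let $\phi$ solve \eqref{angle}. For $t<T^*$, the function $\phi(t)$ is a translate of the angle of $m(t)$. Moreover
\[
T^*=\inf\{t>0:\ \|\phi(t)\|_\infty\ge\pi/2\}.
\]
\end{proposition}

\begin{proof}
The velocity $W=u^2-u_x^2$ has the bounded continuous derivative $W_x=2u_xm$, and $m_t+Wm_x=-2u_x(1+m^2)$. Let $X_t=W(t,X)$, where $X(0,\cdot)$ is the map attached to $m_0$, and put $\tilde\phi=\arctan m(t,X)$. Then $\tilde\phi_t=-2u_x(t,X)$.

Both $X_y$ and $\cos\tilde\phi$ solve $g_t=W_x(t,X)g$, and they agree at $t=0$. Hence $X_y=\cos\tilde\phi$. Substitute $x'=X(t,y')$ in
\[
(u\pm u_x)(x)=\int_{\pm(x'-x)>0}e^{-|x-x'|}m(x')\,dx' .
\]
This shows that $u_x(t,X)$ is the function $v$ attached to $\tilde\phi$. Also $\|\tilde\phi(t)\|_2\lesssim\|m(t)\|_2$. So $\tilde\phi=\phi$ by uniqueness, and $\|\phi(t)\|_\infty<\pi/2$ for $t<T^*$.

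If $T^*$ were smaller than the infimum, then $m$ would be bounded on $[0,T^*)\times\R$, because $\phi\in C(\R;C_0)$. This contradicts \eqref{cont}.
\end{proof}

\subsection{Spectral analysis of the Lax pair}\label{s:lax}

Recall that $\zeta=(z-z^{-1})/2$, which maps $\C^+$ onto $\C^+$. Put $w=(z-i)/(z+i)$, so that $w^2=(\zeta-i)/(\zeta+i)$. We use the Lax pair $\psi_y=Y\psi$, $\psi_t=Z\psi$, where
\begin{equation}\label{lax}
Y=-\frac i2\begin{pmatrix}\zeta\cos\phi&(\zeta-i)\sin\phi\\(\zeta+i)\sin\phi&-\zeta\cos\phi\end{pmatrix},\qquad
Z=\begin{pmatrix}\dfrac{i\zeta}{1+\zeta^2}&\dfrac{iu+\zeta v}{\zeta+i}\\[8pt]\dfrac{iu-\zeta v}{\zeta-i}&-\dfrac{i\zeta}{1+\zeta^2}\end{pmatrix}.
\end{equation}
Substituting \eqref{uv} and \eqref{angle} gives $Y_t-Z_y+[Y,Z]=0$. Conjugation by $\operatorname{diag}(1,-iw)$ turns $Y$ into the spatial Lax matrix of \cite{YFL} in the reciprocal variable.

For $\omega=\omega_1+i\omega_2$ set
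\[
\Pi(\omega)=\frac12\begin{pmatrix}1-\omega_1&-\omega_2\\-\omega_2&1+\omega_1\end{pmatrix},\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
The matrix $\Pi(e^{i\phi})$ is the orthogonal projection whose kernel is spanned by $(\cos\frac\phi2,\sin\frac\phi2)$. With $\omega=e^{i\phi}$ and $\nu=e^{i\zeta y/2}\psi$, the equation $\psi_y=Y\psi$ reads
\begin{equation}\label{nu}
\nu_y=\big(i\zeta\,\Pi(\omega)+\tfrac12\omega_2J\big)\nu .
\end{equation}

\begin{lemma}\label{L:jost}
Let $\phi\in L^2$ and $z\in\C^+$. The equation $\psi_y=Y\psi$ has unique solutions $e^{-i\zeta y/2}\nu^-$ and $e^{i\zeta y/2}\nu^+$ with $\nu^-(-\infty)=e_1$ and $\nu^+(+\infty)=e_2$. The functions $\nu^\pm$ are holomorphic in $z$ and satisfy $|\nu^\pm|\le1$ and
\begin{equation}\label{sym}
\nu(-1/z)=\nu(z),\qquad \nu(-\bar z)=\overline{\nu(z)} .
\end{equation}
Every solution of \eqref{nu} that is bounded near $-\infty$ is a multiple of $\nu^-$. Finally, $a=\det(\nu^-,\nu^+)$ is independent of $y$, and $\nu^-(+\infty)=ae_1$.
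\end{lemma}

\begin{proof}
The integral equations for $\nu^-$ are
\begin{align*}
\nu_1(y)&=1+\frac i2\int_{-\infty}^y\big[\zeta(1-\cos\phi)\nu_1-(\zeta-i)\sin\phi\,\nu_2\big]dy',\\
\nu_2(y)&=-\frac i2\int_{-\infty}^ye^{i\zeta(y-y')}\big[\zeta(1-\cos\phi)\nu_2+(\zeta+i)\sin\phi\,\nu_1\big]dy'.
\end{align*}
We have $1-\cos\phi\in L^1$, $\sin\phi\in L^2$ and $\im\zeta>0$. So these equations define a contraction on $L^\infty\times(L^2\cap L^\infty)$ over a sufficiently remote half-line, locally uniformly in $z$. The solution extends to $\R$ by \eqref{nu}.

Since $\partial_y|\nu^-|^2=-2\im\zeta\,|\Pi\nu^-|^2$, we have $|\nu^-|\le1$. The second equation now gives $\nu_2^-(\pm\infty)=0$. The function $\nu^+$ is treated in the same way, and letting $y\to+\infty$ in the determinant gives $\nu^-_1(+\infty)=a$.

The determinant of two solutions of \eqref{nu} is a multiple of $e^{i\zeta y}$, which is unbounded at $-\infty$. This proves the statement on bounded solutions. Uniqueness follows, and with it \eqref{sym}.
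\end{proof}

In particular $|a|\le1$, $a$ satisfies \eqref{sym}, and $a$ is unchanged by translations of $\phi$. By the coefficient $a$ of $m$ we mean that of its angle. At $z=i$ the matrix $Y$ is triangular, and
\begin{equation}\label{ati}
\nu_1^-(y,i)=\exp\Big(-\frac12\int_{-\infty}^y(1-\cos\phi)\Big),\qquad \nu_1^+(y,i)=0,\qquad a(i)=e^{-Q/2}.
\end{equation}
If $\phi$ is even, then $\nu^+(y)=(-w^2\nu_2^-(-y),\nu_1^-(-y))$, because $Y_{12}=w^2Y_{21}$. In that case
\begin{equation}\label{even}
a=\nu_1^-(0,z)^2+w^2\nu_2^-(0,z)^2 .
\end{equation}

\subsection{Estimates on the imaginary axis}

Let $z=i\tau$ with $\tau>0$. Then $\zeta=i\eta$ with $\eta=(\tau+\tau^{-1})/2\ge1$, and \eqref{nu} is a real system. A nonzero real solution $\nu=R(\cos\frac\vartheta2,\sin\frac\vartheta2)$ satisfies
\begin{equation}\label{prufer}
(\log R)_y=-\frac\eta2\big(1-\re(\omega e^{-i\vartheta})\big),\qquad \vartheta_y=\eta\im(\omega e^{-i\vartheta})+\omega_2 .
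\end{equation}
Write $\nu^-=R^-(\cos\frac{\vartheta^-}2,\sin\frac{\vartheta^-}2)$ and $\nu^+=R^+(-\sin\frac{\vartheta^+}2,\cos\frac{\vartheta^+}2)$, where $\vartheta^\pm$ is continuous and $\vartheta^\pm(\pm\infty)=0$. Then
\begin{equation}\label{theta}
\vartheta^\pm_y=\mp\eta\sin(\phi-\vartheta^\pm)+\sin\phi,\qquad \log\frac1{|a(i\tau)|}=\frac\eta2\int_\R\big(1-\cos(\phi-\vartheta^-)\big)dy .
\end{equation}
We also need the functional $K(\eta,\phi)=\inf_{g\in H^1}\big(\|\phi-g\|_2+\eta^{-1}\|g\|_{H^1}\big)$.

\begin{lemma}\label{L:axis}
Let $\phi\in L^2\cap C_0$.

{\rm(a)} If $\|\phi\|_\infty<\pi/2$, then $a(i\tau)>0$ for all $\tau>0$.

{\rm(b)} As $\eta\to\infty$, $\vartheta^\pm\to\phi$ uniformly on $\R$. If $\phi\in H^1$, the rate depends only on a bound for $\|\phi_y\|_2$.

{\rm(c)} For all sufficiently large $\eta$, and for all $\eta\ge1$ if $\|\phi\|_\infty<\pi/6$, we have
\begin{equation}\label{K}
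K(\eta,\phi)^2\asymp\frac1\eta\log\frac1{|a(i\tau)|}+\frac1{\eta^2}\|\phi\|_2^2
\end{equation}
with absolute constants.
\end{lemma}

\begin{proof}
(a) By \eqref{ati}, it suffices to exclude zeros with $\eta>1$. Such a zero would give a nonzero real solution $\psi$ that decays at both ends. This is impossible, because
\[
\big((\eta+1)\psi_1^2-(\eta-1)\psi_2^2\big)_y=\eta\cos\phi\,\big((\eta+1)\psi_1^2+(\eta-1)\psi_2^2\big)>0 .
\]

(b) Let $0<\varepsilon<1/2$, and let $g$ be a mollification of $\phi$ with $\|g-\phi\|_\infty<\varepsilon$. At a point where $\vartheta^--g=\pm2\varepsilon$, we have
\[
\pm(\vartheta^--g)_y\le-\eta\sin\varepsilon+1+\|g'\|_\infty .
\]
This is negative for large $\eta$, and then $\|\vartheta^--\phi\|_\infty\le3\varepsilon$. If $\phi\in H^1$, then $g$ can be chosen with $\|g'\|_\infty$ bounded in terms of $\varepsilon$ and $\|\phi_y\|_2$. For $\vartheta^+$, reverse the direction of $y$.

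(c) Write $\vartheta=\vartheta^-$. If $\|\phi\|_\infty<\pi/6$, then \eqref{theta} shows that $\vartheta$ cannot reach $\pm\pi/3$. So in both cases $|\phi-\vartheta|\le\pi/2$. Hence $\eta^{-1}\log(1/|a|)\asymp\|\phi-\vartheta\|_2^2$, and $\sin(\phi-\vartheta)=p(y)(\phi-\vartheta)$ with $2/\pi\le p\le1$. For $g\in H^1$,
\[
(\vartheta-g)_y+\eta p\,(\vartheta-g)=\eta p\,(\phi-g)+\sin\phi-g' .
\]
Integrating from $-\infty$ and using Young's inequality, we get
\[
\|\vartheta-g\|_2\lesssim\|\phi-g\|_2+\eta^{-1}(\|\phi\|_2+\|g'\|_2).
\]
Since $\eta^{-1}\|\phi\|_2\le K$, it follows that $\|\phi-\vartheta\|_2+\eta^{-1}\|\phi\|_2\lesssim K$. For the reverse bound, take $g=\vartheta$ and use $\|\vartheta_y\|_2\le\eta\|\phi-\vartheta\|_2+\|\phi\|_2$.
\end{proof}

Since $K(\eta,\phi)\to0$, \eqref{K} gives $\log|a(i\tau)|=o(\tau)$ as $\tau\to\infty$. Thus the inner factor $a_{\rm in}$ of $a$ has no mass at $\infty$ and, by \eqref{sym}, none at $0$. We write it as
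\begin{equation}\label{inner}
\log\frac1{|a_{\rm in}(z)|}=\sum_jG(z,z_j)+\int_{\R\setminus\{0\}}\mathcal P(z,\xi)\,d\varrho(\xi).
\end{equation}
If $\phi\in H^1$, then $K\le\eta^{-1}\|\phi\|_{H^1}$, and so
\begin{equation}\label{adecay}
\log|a(i\tau)|=O(1/\tau),\qquad\tau\to\infty .
\end{equation}

\section{Inverse scattering transform}\label{s:inverse}

\subsection{The amplitude inequality}

For a function $g\ge0$ on $\C^+$, put $\mathcal M[g]=\frac1\pi\int_0^\infty g(i\tau)\,d\tau/\tau$. Then
\begin{equation}\label{M}
\mathcal M[\mathcal P(\cdot,\xi)]=\frac1{2\pi|\xi|},\qquad \mathcal M[G(\cdot,z)]=\min\{\arg z,\ \pi-\arg z\}.
\end{equation}
The first formula is elementary. In the second, the right side is bounded and superharmonic, vanishes on $\R\setminus\{0\}$, and has Laplacian $-2\,d\tau/\tau$, carried by the imaginary axis. It therefore equals its Green potential, which is the left side.

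Let $\mathcal G(f)=\log\max|f\pm\sqrt{f^2-1}|\ge0$ be the Green function of $\C\setminus[-1,1]$ with pole at infinity. It is subharmonic on $\C$, and
\[
\cosh\mathcal G(f)=\tfrac12\big(|f+1|+|f-1|\big).
\]

\begin{lemma}\label{L:pot}
Let $A,N\in H^\infty(\C^+)$, where $A$ has no zeros on $i\R_+$, and let $f=N/A$. Suppose that $f$ is real on $i\R_+$, that $f(i)=1$, and that $f(i\tau)\to\cos\alpha$ both as $\tau\to0$ and as $\tau\to\infty$, where $0\le\alpha\le\pi$. If $\mathcal G(f)\le h$ a.e.\ on $\R$, then
\[
\alpha\le\frac1{2\pi}\int_\R h(\xi)\frac{d\xi}{|\xi|}+\mathcal M\Big[\log\frac1{|A_{\rm in}|}\Big].
\]
\end{lemma}

\begin{proof}
We may assume that the integral is finite. The function
\[
V=\mathcal G(f)+\log|A|=\log\max\big|N\pm\sqrt{N^2-A^2}\big|
\]
is subharmonic and bounded above. The maximum principle on $\{\im z>\varepsilon\}$ and Fatou's lemma give $V\le\mathcal P[h+\log|A|]$. The difference of the two sides is a nonnegative superharmonic function, so it dominates the Green potential of $\mu=\frac1{2\pi}\Delta V$. Since $\mathcal G\ge0$ and $\mathcal P[\log|A|]-\log|A|=\log(1/|A_{\rm in}|)$, we obtain
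\begin{equation}\label{riesz}
\int G(\cdot,z')\,d\mu(z')\le\mathcal P[h]+\log\frac1{|A_{\rm in}|}.
\end{equation}

Near a point of $i\R_+$ at which $-1<f<1$ and $f'\ne0$, we have $\mathcal G(f)=|\im\arccos f|$. There $\mu$ is the measure $\frac1\pi|\partial_\tau\arccos f(i\tau)|\,d\tau$ on the axis. The function $f(i\tau)$ takes every value in $(\cos\alpha,1)$ on each side of $\tau=1$. Hence $\mu(i\R_+)\ge2\alpha/\pi$.

Now apply $\mathcal M$ to \eqref{riesz}. By \eqref{M}, the left side becomes at least $\frac\pi2\mu(i\R_+)\ge\alpha$, and the right side becomes the stated bound.
\end{proof}

\begin{proposition}\label{P:amp}
Let $\phi\in L^2\cap C_0$. If $a$ has no zeros on $i\R_+$ and $\Theta<\pi$, then $\|\phi\|_\infty\le\Theta$.
\end{proposition}

\begin{proof}
Fix $y$ and put
\begin{equation}\label{N}
N=\nu_1^-\nu_2^++\nu_2^-\nu_1^+,\qquad f=N/a .
\end{equation}
Then $|N|\le1$, and $f(i)=1$ by \eqref{ati}. On the imaginary axis,
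\begin{equation}\label{f}
f=\frac{\cos\frac12(\vartheta^-+\vartheta^+)}{\cos\frac12(\vartheta^--\vartheta^+)} .
\end{equation}
By Lemma \ref{L:axis}(b), this tends to $\cos\phi(y)$ as $\tau\to0$ and as $\tau\to\infty$. The Cauchy--Schwarz inequality gives
\[
\cosh\mathcal G(f)=\frac{|\nu_1^-\nu_2^+|+|\nu_2^-\nu_1^+|}{|a|}\le\frac1{|a|}.
\]
Lemma \ref{L:pot} with $A=a$ and $h=\arccosh(1/|a|)$, together with \eqref{inner} and \eqref{M}, yields $\arccos\cos\phi(y)\le\Theta<\pi$. So the function $\phi\in C_0$ never takes the values $\pm\pi$. Therefore $|\phi|=\arccos\cos\phi\le\Theta$.
\end{proof}

\subsection{Solvability of the half-line problem}

\begin{lemma}\label{L:half}
Let $\nu^0\in H^\infty(\C^+;\C^2)$ satisfy the following conditions.

{\rm(a)} The symmetries \eqref{sym} hold, and $|\nu^0|=1$ a.e.\ on $\R$.

{\rm(b)} $\nu_1^0(i)>0$, and $\log|\nu^0(i\tau)|=O(1/\tau)$ as $\tau\to\infty$.

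{\rm(c)} The components of $\nu^0$ have no nonconstant common inner factor.

\noindent Then there is an even $\phi\in H^1(\R)$ with $\nu^-(0,z)=\nu^0(z)$.
\end{lemma}

\begin{proof}
\emph{Step 1: Schur's algorithm.} Fix $0<\delta<1$. Suppose that $\nu^j\in H^\infty$ satisfies (a). It takes the same real value at the two points of $i\R_+$ where $\zeta=2i/\delta$. Choose an angle $\phi_j$ such that $\Pi_j=\Pi(e^{i\phi_j})$ annihilates this value, and set
\[
\nu^{j+1}=e^{-\frac\delta2\sin\phi_j\,J}\Big(I-\Pi_j+\frac{2-i\delta\zeta}{2+i\delta\zeta}\,\Pi_j\Big)\nu^j .
\]
The two poles cancel, and the matrix is unitary for real $z$. So $\nu^{j+1}$ belongs to $H^\infty$ and satisfies (a). In particular $|\nu^j|\le1$ in $\C^+$ for all $j$. For fixed $z$,
\[
\nu^{j+1}=\big(I-\delta(i\zeta\Pi_j+\tfrac12\sin\phi_j\,J)+O(\delta^2)\big)\nu^j .
\]

Consider the step functions equal to $e^{i\phi_j}$ on $(-(j+1)\delta,-j\delta]$. Along a sequence $\delta\to0$, they converge weak-$*$ in $L^\infty(\R_-)$ to some $\omega$ with $|\omega|\le1$. For fixed $z$, the piecewise linear functions with values $\nu^j$ at $y=-j\delta$ are uniformly Lipschitz. The coefficients of \eqref{nu} are affine in $\omega$. Hence these functions converge locally uniformly to the solution $\nu(y,z)$ of \eqref{nu} with $\nu(0,z)=\nu^0(z)$. It follows that
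\begin{equation}\label{ball}
|\nu(y,z)|\le1,\qquad y\le0,\quad z\in\C^+ .
\end{equation}

\emph{Step 2: regularity of $\omega$.} All norms in this step are taken over $\R_-$. At $z=i$ we have $\partial_y\nu_1=-\frac12(1-\omega_1)\nu_1$. So (b) and \eqref{ball} give $1-\omega_1\in L^1$. Since $|\omega-1|^2\le2(1-\omega_1)$, we get $\omega-1\in L^2$.

At $z=i\tau$ with $\tau$ large, \eqref{prufer}, \eqref{ball} and (b) give
\[
\|\omega-e^{i\vartheta}\|_2^2\le2\int_{-\infty}^0\big(1-\re(\omega e^{-i\vartheta})\big)dy\le\frac4\eta\log\frac1{|\nu^0(i\tau)|}=O(\eta^{-2}).
\]
Consequently $\|\vartheta_y\|_2\le\eta\|\omega-e^{i\vartheta}\|_2+\|\omega_2\|_2=O(1)$. Letting $\tau\to\infty$, we find that $|\omega|=1$ and $\omega_y\in L^2$. Thus $\omega=e^{i\phi}$ with $\phi\in H^1(\R_-)$. Extend $\phi$ to an even function on $\R$.

\emph{Step 3: identification.} By \eqref{ball} and Lemma \ref{L:jost}, $\nu=\chi(z)\nu^-$. The function $\chi=\lim_{y\to-\infty}\nu_1$ is holomorphic and bounded by $1$, and $\chi(i)>0$. On $\R$ we have $1=|\chi|\,|\nu^-(0,\cdot)|\le|\chi|$ a.e. So $\chi$ is inner, and (c) forces $\chi=1$.
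\end{proof}

\subsection{The extremal potential}

\begin{proposition}\label{P:ext}
Let $a$ be the coefficient of some $m_0\in H^1$. Then there is an even $\phi^*\in H^1$ with coefficient $a$ and $\phi^*(0)=\Theta$.
\end{proposition}

\begin{proof}
By Lemma \ref{L:axis}(a), $a$ is positive on $i\R_+$. Let $\beta(\xi)=\sgn(\xi)\sqrt{1-|a(\xi)|^2}$. The functions $\log(1\pm\beta)$ are Poisson integrable, since they are bounded above and their sum is $2\log|a|$.

Let $P\in H^\infty$ be determined by the following data: $|P|^2=1-\beta$ on $\R$; its zeros are the $z_j$ with $\re z_j>0$; its singular measure is $\varrho|_{(0,\infty)}$; and $P(i)>0$. Put $\tilde P(z)=P(-1/z)$. By \eqref{sym}, we have $|\tilde P|^2=1+\beta$ on $\R$, and $\tilde P$ carries the remaining zeros and singular mass of $a$. Comparing canonical factorizations gives
\[
\tilde P(z)=\overline{P(-\bar z)},\qquad P\tilde P=a .
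\]

Define
\[
\nu^0=\Big(\frac{P+\tilde P}2,\ i\,\frac{P-\tilde P}{2w}\Big).
\]
This function belongs to $H^\infty$ because $P(i)=\tilde P(i)$. We check the hypotheses of Lemma \ref{L:half}.
\begin{itemize}
\item Condition (a) follows from $w(-1/z)=-w(z)$, $w(-\bar z)=\overline{w(z)}$, and $|P|^2+|\tilde P|^2=2$ on $\R$.
\item We have $\nu_1^0(i)=P(i)>0$ and $(\nu_1^0)^2+w^2(\nu_2^0)^2=a$. So $1\ge|\nu^0(i\tau)|^2\ge a(i\tau)$, and (b) follows from \eqref{adecay}.
\item A common inner factor would divide both $P=\nu_1^0-iw\nu_2^0$ and $\tilde P=\nu^0_1+iw\nu^0_2$. Their inner factors are coprime, so (c) holds.
\end{itemize}
Let $\phi^*$ be the potential given by Lemma \ref{L:half}. By \eqref{even}, its coefficient is $a$.

It remains to compute $\phi^*(0)$. Let $\gamma(\tau)=-2\arg P(i\tau)$, with the continuous branch for which $\gamma(1)=0$. Then $e^{i\gamma(\tau)}=(\tilde P/P)(i\tau)$ and $\gamma(1/\tau)=-\gamma(\tau)$. On $\R$ we have $\log|\tilde P/P|=\sgn(\xi)h$, where $h=\arccosh(1/|a|)$. Up to a unimodular constant, each $z_j$ with $\re z_j>0$ contributes the factor $(z^2-\bar z_j^2)/(z^2-z_j^2)$ to $\tilde P/P$. The canonical factorization therefore gives
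\begin{align*}
\gamma(\tau)-\gamma(1/\tau)={}&2\sum_{\re z_j>0}\big[\arg(\tau^{-2}+z_j^2)-\arg(\tau^2+z_j^2)\big]\\
&+\frac1\pi\int_\R\Big[\frac{|\xi|}{\xi^2+\tau^{-2}}-\frac{|\xi|}{\xi^2+\tau^2}\Big]\big(h\,d\xi+d\varrho\big).
\end{align*}
For $\tau\ge1$, every bracket is nonnegative and increasing in $\tau$. By monotone convergence, the right side tends to $2\Theta$. Hence $\gamma(\tau)\to\Theta$ as $\tau\to\infty$.

Let $\vartheta(\tau)$ and $R(\tau)$ be the values of $\vartheta^-$ and $R^-$ at $y=0$ for $\phi^*$. The function $\vartheta$ is continuous, and $|\vartheta(1)|<\pi$ by \eqref{ati}. We have
\[
P(i\tau)=R\big(\cos\tfrac\vartheta2-iw\sin\tfrac\vartheta2\big),\qquad w=\frac{\tau-1}{\tau+1}.
\]
So $e^{i\vartheta/2}P(i\tau)$ has positive real part for all $\tau\ge1$. By continuity, its principal argument is $(\vartheta-\gamma)/2$. This argument tends to $0$ as $w\to1$. Lemma \ref{L:axis}(b) now gives $\phi^*(0)=\lim\vartheta=\lim\gamma=\Theta$.
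\end{proof}

\section{Global existence and blow-up}\label{s:global}

\subsection{Time evolution of the Jost functions}

Let $\phi$ solve \eqref{angle} with $\phi_0\in L^2$, and let $z\ne0,\pm i$. Define $\mathcal T(t,y)$ by $\mathcal T_t=Z\mathcal T$ and $\mathcal T(0,y)=I$. By the compatibility condition, the matrix $D=\mathcal T_y+\mathcal TY(0,\cdot)-Y(t,\cdot)\mathcal T$ solves $D_t=ZD$ in $L^2_{\rm loc}$ with $D(0)=0$. Hence $D=0$, and $\mathcal T$ maps solutions of $\psi_y=Y\psi$ at time $0$ to solutions at time $t$.

The Lax pair therefore has a joint fundamental solution $\mathcal U(t,y,z)$ with $\mathcal U(0,0,z)=I$. It is holomorphic in $z$ and has determinant $1$. It is unitary for real $z$, because $Y$ and $Z$ are then skew-Hermitian.

As $|y|\to\infty$, the functions $u$ and $v$ tend to $0$ locally uniformly in $t$. So $\mathcal T$ tends to the diagonal matrix with entries $e^{\pm i\zeta t/(1+\zeta^2)}$. The uniqueness in Lemma \ref{L:jost} gives
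\begin{equation}\label{evol}
\nu^\mp(t,y,z)=e^{\pm i\Phi}\,\mathcal U(t,y,z)\,\nu^\mp(0,0,z),\qquad \Phi=\frac{\zeta y}2-\frac{\zeta t}{1+\zeta^2}.
\end{equation}
Taking determinants, we see that $a$ is independent of $t$. The same is then true of $\Theta$ and $\Theta_\infty$.

\subsection{The amplitude at large times}

\begin{proposition}\label{P:decay}
Let $\phi_0\in H^1$. If $a$ has no zeros on $i\R_+$ and $\Theta_\infty<\pi$, then the solution of \eqref{angle} satisfies $\limsup_{|t|\to\infty}\|\phi(t)\|_\infty\le\Theta_\infty$.
\end{proposition}

\begin{proof}
Take any sequence $(t_n,y_n)$ such that $|t_n|\to\infty$ and $\cos\phi(t_n,y_n)\to\cos\alpha$, where $0\le\alpha\le\pi$. As in the last step of Proposition \ref{P:amp}, it suffices to prove that $\alpha\le\Theta_\infty$.

A subscript $n$ denotes evaluation at $(t_n,y_n)$. Let $\Lambda_n=|t_n|+|y_n|$. After passing to a subsequence, we may assume the following.
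\begin{itemize}
\item The functions $\nu_n^\pm$ converge locally uniformly in $\C^+$.
\item The functions $N_n$ of \eqref{N} converge to some $N_*\in H^\infty$, locally uniformly in $\C^+$ and weak-$*$ on $\R$.
\item $(t_n,y_n)/\Lambda_n\to(t_*,y_*)\ne(0,0)$. Then $\Phi_n/\Lambda_n\to\varphi=\frac{\zeta y_*}2-\frac{\zeta t_*}{1+\zeta^2}$, a nonconstant rational function of $z$.
\end{itemize}
The function $f=N_*/a$ is real on $i\R_+$, and $f(i)=1$. Since $\|\phi_y(t)\|_2^2\le E$, the convergence in Lemma \ref{L:axis}(b) is uniform in $n$. By \eqref{f}, $f(i\tau)\to\cos\alpha$ as $\tau\to0$ and as $\tau\to\infty$.

\emph{Step 1: $f\in[-1,1]$ a.e.\ on $\R$.} The boundary values of $\nu^\pm$ are nonzero a.e., because those of $a$ are. By \eqref{evol}, on $\R$ the quantities $|\nu_n^\pm|$ and $e^{-2i\Phi_n}\langle\nu_n^-,\nu_n^+\rangle$ do not depend on $n$. Expanding $\nu_n^-$ along $\nu_n^+$ and its orthogonal complement, we get
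\[
\nu_n^-=\frac a{|\nu_n^+|^2}\big(\overline{\nu^+_{n,2}},-\overline{\nu^+_{n,1}}\big)+b^+e^{2i\Phi_n}\nu_n^+ ,
\]
where $b^+$ is finite a.e.\ and independent of $n$. There is a similar expansion of $\nu_n^+$. Substituting these in \eqref{N} gives two formulas, one for each sign:
\begin{equation}\label{two}
N_n=a\rho_n^\pm+2b^\pm e^{\pm2i\Phi_n}\nu^\pm_{n,1}\nu^\pm_{n,2},\qquad \rho_n^\pm=\pm\frac{|\nu^\pm_{n,2}|^2-|\nu^\pm_{n,1}|^2}{|\nu_n^\pm|^2}\in[-1,1].
\end{equation}

Let $\mathcal I\subset\R\setminus\{0\}$ be a compact interval on which $\pm\varphi'>0$, and use \eqref{two} with this sign. In a thin rectangle above $\mathcal I$ we have $\pm\im\Phi_n\ge c\Lambda_n\im z$ for large $n$, with a fixed $c>0$. The product $\nu^\pm_{n,1}\nu^\pm_{n,2}$ is holomorphic and bounded by $1$. Shifting the contour upward shows that the integral of $e^{\pm2i\Phi_n}\nu^\pm_{n,1}\nu^\pm_{n,2}$ over any subinterval of $\mathcal I$ tends to $0$. So this bounded sequence tends to $0$ weak-$*$ on $\mathcal I$.

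It follows that $N_n-a\rho_n^\pm\to0$ weak-$*$ on each subset of $\mathcal I$ where $b^\pm$ is bounded. Hence $N_*/a\in[-1,1]$ a.e.\ on $\mathcal I$. Since $\varphi'$ has finitely many zeros, the claim follows.

\emph{Step 2: cancellation of zeros.} Let $z_j$ be a zero of $a$ of order $k$. Since $\nu^\pm(0,0,z_j)\ne0$, there is a holomorphic function $d$ near $z_j$, with $d(z_j)\ne0$, such that $\nu^-(0,0,z)-d(z)\nu^+(0,0,z)$ vanishes to order $k$ at $z_j$. By \eqref{evol}, the same is true of $\nu_n^--de^{2i\Phi_n}\nu_n^+$.

If $\im\varphi(z_j)>0$, then $e^{2i\Phi_n}\to0$ uniformly near $z_j$, so $\lim\nu_n^-$ vanishes to order $k$ at $z_j$. If $\im\varphi(z_j)<0$, the same holds for $\lim\nu_n^+$. In both cases $N_*$ vanishes to order $k$. A computation gives
\[
\im\varphi(z_j)=\tfrac12\im\zeta(z_j)\,(y_*-c_jt_*).
\]
We may therefore divide both $N_*$ and $a$ by the Blaschke product of all the $z_j$ with $y_*\ne c_jt_*$. The remaining zeros have a common speed.

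Apply Lemma \ref{L:pot} to the two quotients, with $h=0$. By \eqref{inner} and \eqref{M}, we get $\alpha\le\Theta_\infty$.
\end{proof}

\subsection{The proofs of the main results}

Recall that $\kappa=2$. We write $\phi$ for the solution of \eqref{angle} whose initial value is the angle of $m_0$.

\begin{proof}[Proof of Theorem \ref{T1}]
(i) By \eqref{H1}, $E(\phi_0)<4$. For $t<T^*$,
\[
E\ge2\int_\R|\phi_y\sin\phi|\,dy\ge4\big(1-\cos\|\phi(t)\|_\infty\big).
\]
So $\cos\|\phi(t)\|_\infty\ge1-E/4>0$, and $T^*=\infty$ by \eqref{cont}. By \eqref{H1}, $\|m(t)\|_{H^1}^2\le E(1-E/4)^{-5}$.

(ii) Let $\phi^\circ$ solve \eqref{angle} with
\[
\phi^\circ(0,y)=2\arctan e^{-|y|}.
\]
Then $E=4$ and $\phi^\circ(0,0)=\pi/2$. At time $0$ we have $\phi^\circ_y=\sin\phi^\circ$ for $y<0$. So on that half-line $\nu^-=(\cos\frac{\phi^\circ}2,\sin\frac{\phi^\circ}2)$ for every $z$. By \eqref{even},
\[
a=\frac{1+w^2}2=\frac{z^2-1}{(z+i)^2}.
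\]
This function is outer, so $\Theta_\infty=0$. Proposition \ref{P:decay} gives $\|\phi^\circ(-T)\|_\infty\to0$ as $T\to\infty$. By \eqref{H1}, we can fix $T$ so that $\phi^\circ(-T)$ is the angle of a datum of $H^1$ norm less than $2+\varepsilon$. This property holds on an open neighborhood $\mathcal O$ of $\phi^\circ(-T)$ in $H^1$.

The time-$T$ map of \eqref{angle} is a homeomorphism of $H^1$. Hence the set of $\phi_0\in\mathcal O$ whose solution satisfies $\phi(T,0)>\pi/2$ is open. It is nonempty, since it contains the preimage of $(1+\delta)\phi^\circ(0)$ for small $\delta>0$. So it contains some $\phi_0\in C_c^\infty$. The datum $m_0$ with this angle lies in $C_c^\infty$ and has $\|m_0\|_{H^1}<2+\varepsilon$. By Proposition \ref{P:life}, $T^*\le T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(i) Suppose that $\|m(t)\|_\infty\le1/2$ on $[0,T]$. Then $\|\phi(t)\|_\infty<\pi/6$ and $\|\phi(t)\|_2^2\asymp Q$ on this interval. One passes between $m(t)$ and $\phi(t)$ by a bi-Lipschitz change of variable and by composition with a Lipschitz function vanishing at $0$. Applying these operations to the competitor $g$ shows that $K(\eta,m(t))\asymp K(\eta,\phi(t))$. Since $a$ and $Q$ are conserved, \eqref{K} yields
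\[
K(\eta,m(t))\asymp K(\eta,m_0),\qquad \eta\ge1,\quad 0\le t\le T,
\]
with absolute constants.

By real interpolation \cite{BL},
\[
\|g\|_{B^\sigma_{2,q}}\asymp\big\|\eta^\sigma K(\eta,g)\big\|_{L^q((1,\infty),\,d\eta/\eta)},\qquad 0<\sigma<1 .
\]
Also $\|g\|_2\asymp K(1,g)$ and $\|g\|_{H^1}\asymp\sup_{\eta\ge1}\eta K(\eta,g)$. So each of these norms of $m(t)$ is comparable to its initial value. In particular,
\[
\|m(t)\|_\infty\lesssim\|m(t)\|_{B^{1/2}_{2,1}}\lesssim\|m_0\|_{B^{1/2}_{2,1}}.
\]
For small $\varepsilon_0$ this gives $\|m(t)\|_\infty\le1/4$ on $[0,T]$. By continuity, that bound holds on all of $[0,T^*)$. Now \eqref{cont} gives $T^*=\infty$, and the norm bounds hold for all time.

(ii) Take an even $g\in C_c^\infty$ with $g(0)=1$, and a nonzero $\chi\ge0$ in $C_c^\infty(-2,-1)$. Put
\[
m_0(x)=\varepsilon'\Big(\chi(x)+\sum_{j=1}^n\frac{g(2^jx)}j\Big).
\]
The Littlewood--Paley pieces satisfy $2^{k/2}\|\Delta_k[g(2^j\cdot)]\|_2\lesssim2^{-|k-j|/2}$. Since $(1/j)\in\ell^q$, we get $\|m_0\|_{B^{1/2}_{2,q}}\le C_q\varepsilon'$ uniformly in $n$. Fix $\varepsilon'$ so that this is less than $\varepsilon$.

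The sum is even, so $u_x(0,0)=-\delta$ with $\delta>0$ independent of $n$. The norms $\|\phi_0\|_2\lesssim\|m_0\|_2$ are bounded in $n$. The proof of Proposition \ref{P:flow} then gives $\|v(t)-v(0)\|_\infty\le Ct$ for $0\le t\le1$, uniformly in $n$. Therefore
\[
\phi(t,0)\ge\arctan m_0(0)+2\delta t-Ct^2 .
\]
As $n\to\infty$ we have $m_0(0)\to\infty$, so $T^*\to0$ by Proposition \ref{P:life}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Lemma \ref{L:axis}(a), the conserved function $a$ has no zeros on $i\R_+$.

(i) Proposition \ref{P:amp} gives $\|\phi(t)\|_\infty\le\Theta<\pi/2$ for all $t$. The claim follows from Proposition \ref{P:life}.

(ii) Let $\phi^*$ be given by Proposition \ref{P:ext}. By Proposition \ref{P:amp}, $\|\phi^*\|_\infty=\Theta<\pi/2$. Take for $\tilde m_0$ the datum with angle $\phi^*$.

(iii) Let $\phi^*(t)$ solve \eqref{angle} with initial value $\phi^*$. By Proposition \ref{P:decay}, there is $T>0$ such that $\|\phi^*(t)\|_\infty<\pi/2$ for $|t|\ge T$. The data with angles $\phi^*(T)$ and $\phi^*(-T)$ belong to $H^1$ and have coefficient $a$. By Proposition \ref{P:life}, the first has a global solution. The second has $T^*\le T$, because $\phi^*(0,0)=\Theta\ge\pi/2$.
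\end{proof}

\begin{remark}
The weight used in \cite{YFL} persists. Suppose that $\langle x\rangle\partial_x^jm_0\in L^2$ for $j=0,1,2$. On compact subintervals of $[0,T^*)$, each $\partial_x^jm$ solves a transport equation with velocity $u^2-u_x^2$ and a source bounded by $C(|u|+|u_x|+|m|+|m_x|+|m_{xx}|)$. With $p_n=\min(\langle x\rangle,n)$, we have $\|p_nu\|_2+\|p_nu_x\|_2\lesssim\|p_nm\|_2$ uniformly in $n$. Gronwall's inequality and the limit $n\to\infty$ give $m\in C([0,T^*);H^{2,1})$. So Theorem \ref{T1}(i) contains the existence and uniqueness statement of \cite[Theorem 1.1]{YFL}.
\end{remark}

\begin{remark}
Lipschitz dependence on the data holds for $\phi$, by Proposition \ref{P:flow}. The Lipschitz dependence of $m$ in $H^{2,1}$ stated in \cite{YFL} cannot be retained; compare \cite{HM} for $\kappa=0$.

To see this, take a small $g\in C_c^\infty$ with $g\ge0$ and $g(0)>0$, a nonzero $\chi\in C_c^\infty$, and the data $g+\delta n^{-3/2}\chi(nx)$ with $\delta$ small. These converge to $g$ in $H^1$ and in $C^1$. By \eqref{uv}, the map $\phi\mapsto v$ is continuous from $H^1$ to $H^2$, so $\phi_n(t)-\phi_n(0)$ converges in $H^2$. We have
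\[
m_{xx}\circ X=\frac{\phi_{yy}+3\phi_y^2\tan\phi}{\cos^4\phi}.
\]
Thus $\partial_x^2m_n(t)$ is the sum of a sequence convergent in $L^2$ and a term of norm $\asymp\delta$ that concentrates at the point $X(t,0)$ attached to $g$.

Replacing $g$ by $(1+\varepsilon)g$ multiplies $X_t(0,0)>0$ by $(1+\varepsilon)^2$, and so moves this point for small $t>0$. Hence data at distance $O(\varepsilon)$ in $H^{2,1}$ give solutions at distance $\gtrsim\delta$ in $C([0,1];H^2)$. The solution map is therefore continuous, but not uniformly continuous on any ball about the origin.
\end{remark}

\end{document}
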